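\documentclass[english,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\conv}{conv}
\allowdisplaybreaks

\title[Multiscale homogenization without coercivity or periodicity]{Optimal Rates of Homogenization for Convex Hamilton--Jacobi Equations with Multiscales, without Coercivity or Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Jang obtained the homogenization rate $O(\sqrt\ep)$ for convex Hamiltonians $H(x,x/\ep,p)$ that are coercive, and periodic in the fast variable. We remove both assumptions. In an arbitrary medium, the rate $s^{-\theta}$ for the cell problems yields the rate $O(\ep^{\theta/(1+\theta)})$ for all Lipschitz data, so bounded correctors suffice for $O(\sqrt\ep)$. The hypothesis is necessary for our estimate, and the exponent is optimal for every $\theta\in(0,1]$. We also find the optimal rates for controllable periodic systems whose dynamics depend on the slow variable. For the G-equation with an incompressible two-scale Lipschitz flow, the optimal rate is $\sqrt\ep$ in the plane and $1/|\log\ep|$ in every higher dimension.
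\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ of the viscosity solution $u^\ep$ to
\begin{equation}\label{eqn:ms}
\left\{\begin{aligned}
u^\ep_t+H\left(x,\frac x\ep,Du^\ep\right)&=0 &&\text{in }\R^n\times(0,\infty),\\
u^\ep(x,0)&=g(x) &&\text{on }\R^n,
\end{aligned}\right.
\end{equation}
where $g$ is Lipschitz and $H=H(x,y,p)$ is convex in $p$. When homogenization takes place, the limit $u$ solves an effective equation
\begin{equation}\label{eqn:eh}
\left\{\begin{aligned}
u_t+\Hb(x,Du)&=0 &&\text{in }\R^n\times(0,\infty),\\
u(x,0)&=g(x) &&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
For $H$ Lipschitz in $x$, periodic in $y$ and coercive in $p$, the main theorem of Han and Jang \cite{HJ} states that
\begin{equation}\label{eqn:HJ}
|u^\ep(x,t)-u(x,t)|\le C\left(t\sqrt\ep+\min\{t,\ep\}\right).
\end{equation}
We show that periodicity and coercivity can be replaced by a condition on the cell problems which \eqref{eqn:HJ} itself implies. We then treat noncoercive equations, such as the G-equation, in which the Lipschitz constant of $H$ in $x$ grows with $|p|$. Examples show that the rates we obtain for the Cauchy problem are optimal.

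\subsection{Relevant Literature}

The subject begins with the periodic coercive theory of \cite{LPV}, for which the rate $O(\ep^{1/3})$ was proved in \cite{CDI}. For convex $H=H(y,p)$, the results of \cite{MTY,Coop} were followed by the optimal rate $O(\ep)$ of Tran and Yu \cite{TY}, who used the curve cutting argument of Burago \cite{Burago}. With a slow variable, the rate $O(\ep)$ was found in \cite{Tu} for a class of one-dimensional problems. In \cite{HJ}, estimate \eqref{eqn:HJ} is obtained by freezing the slow variable on time intervals of length $\sqrt\ep$ and applying \cite{TY} on each of them. It was recently extended to the Wasserstein space in \cite{DEHZ}. Curve cutting uses periodicity to translate the pieces of a curve and coercivity to reconnect them.

In general media, homogenization for affine data is known to imply homogenization for all data \cite{LPV,DK}. The quantitative versions of this principle in \cite{CDI,ACS} rest on doubling of variables, which gives the exponent $1/3$ even when the correctors are bounded. See \cite{ACS,HTZ} for rates in almost periodic media. Without coercivity, controllability is a classical condition for averaging \cite{Gai,AB}. The periodic G-equation was homogenized in \cite{XY,CNS}. The paper \cite{CNS} proves the rate $O(\ep^{1/3})$ when there is no slow variable, and convergence without a rate when the flow also depends on a slow variable. We know of no earlier rate for the latter problem.

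\subsection{Settings}

We write the Hamiltonian in the form
\[
H(x,y,p)=\max_{a\in A}\left\{-b(x,y,a)\cdot p-\ell(x,y,a)\right\},\qquad x,y,p\in\R^n,
\]
where $A$ is a compact metric space. The first of the following conditions is always in force.

\smallskip
(A1) The functions $b,\ell$ are uniformly continuous. For some $M\ge1$, we have $|b|,|\ell|\le M$, the map $b$ is $M$-Lipschitz in $x$ and in $y$, and $\ell$ is $M$-Lipschitz in $x$.

(A2) The map $b$ does not depend on $x$.
\smallskip

Under (A2), $H$ is Lipschitz in $x$ uniformly in $(y,p)$, as is assumed in \cite{HJ}. Every problem considered in \cite{HJ} satisfies (A1) and (A2). Indeed, its minimizing curves have speed at most some $M_0$ (\cite[Lemma 2.1]{HJ}), so we may take $A=\overline B(0,M_0)$, $b=a$ and $\ell=L(x,y,-a)$, where $L$ is the Lagrangian.

We refer to \cite{BCD} for the standard facts on optimal control and viscosity solutions used below. The solution to \eqref{eqn:ms} is $u^\ep(\cdot,t)=S^\ep_tg$, where
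\[
S_t^\ep\varphi(x):=\inf\left\{\int_0^t\ell\left(\gamma,\frac\gamma\ep,a\right)ds+\varphi(\gamma(t))\ :\ \dot\gamma=b\left(\gamma,\frac\gamma\ep,a\right),\ \gamma(0)=x\right\}
\]
and $a=a(s)$ ranges over measurable controls. The corresponding operator at unit scale, with $x$ frozen, is
\[
P^x_s\varphi(y):=\inf\left\{\int_0^s\ell(x,\eta,a)\,ds'+\varphi(\eta(s))\ :\ \dot\eta=b(x,\eta,a),\ \eta(0)=y\right\}.
\]
We call these curves $\eta$ \emph{frozen trajectories}. With $\pi_p(y):=p\cdot y$, the function
\[
w(x,p;y,s):=P_s^x\pi_p(y)-p\cdot y
\]
solves the evolutive cell problem $w_s+H(x,y,p+D_yw)=0$ with zero initial data.

\subsection{Main results and proof strategies}

\begin{definition}
Let $\theta\in(0,1]$. Condition $(\mathrm C_\theta)$ holds if there are a function $\Hb$ and, for every $R>0$, a constant $K_R$ such that
\[
|w(x,p;y,s)+s\Hb(x,p)|\le K_R\,s^{1-\theta}\qquad\text{for all }x,y\in\R^n,\ |p|\le R,\ s>0.
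\]
\end{definition}

By comparison, $(\mathrm C_1)$ holds whenever the cell problems $H(x,y,p+D_yv)=\Hb(x,p)$ have subsolutions and supersolutions that are bounded uniformly in $x$ and locally uniformly in $p$.

Since $\Hb=-\lim_{s\to\infty}w/s$, the function $\Hb$ is convex and $M$-Lipschitz in $p$, and $|\Hb(x,0)|\le M$. Under (A2), it is also $M$-Lipschitz in $x$. In the Cauchy problem, $u$ always denotes a viscosity solution to \eqref{eqn:eh} with
\begin{equation}\label{eqn:R}
|Du|\le R\qquad\text{in }\R^n\times[0,T).
\end{equation}
Under (A2), one may take any finite $T$ and $R=\mathrm{Lip}(g)+MT$. If $\Hb$ is continuous and coercive, uniformly in $x$, one may take $T=\infty$. Constants may depend on $n$, $R$ and the constants in the hypotheses, but they do not otherwise depend on $T$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1), (A2)} and let $\theta\in(0,1]$. In {\rm(i)} and {\rm(ii)}, let $\ep\in(0,1)$ and $(x,t)\in\R^n\times(0,T)$.
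\begin{enumerate}
\item[(i)] If $\theta<1$ and $(\mathrm C_\theta)$ holds, then
\begin{equation}\label{conclusion}
|u^\ep(x,t)-u(x,t)|\le C\left(t\ep^{\frac\theta{1+\theta}}+\min\{t,\ep^\theta t^{1-\theta}\}\right).
\end{equation}
\item[(ii)] If $(\mathrm C_1)$ holds, then
\begin{equation}\label{conclusionlog}
-C\left(t\sqrt\ep+\min\{t,\ep\}\right)\le u^\ep(x,t)-u(x,t)\le C\left(t\sqrt\ep+\ep\log\left(1+\frac t\ep\right)\right).
\end{equation}
If $g$ is also semiconcave, then \eqref{eqn:HJ} holds, with $C$ depending on the semiconcavity constant.
\item[(iii)] Conversely, let $\Hb$ be a Lipschitz function. Suppose that \eqref{conclusion} holds for $t<1$, for all linear data $g=\pi_p$ and for all the translated Hamiltonians $H(\cdot,y_0+\cdot,\cdot)$, with $C$ uniform in $y_0$ and locally uniform in $p$. Then $(\mathrm C_\theta)$ holds.
\end{enumerate}
\end{theorem}

Condition $(\mathrm C_\theta)$ is invariant under translations in $y$, so the theorem is an equivalence. The logarithm in \eqref{conclusionlog} matters only for $t\lesssim\sqrt\ep\,|\log\ep|$. It cannot be removed, even if one restores either coercivity or periodicity (Proposition \ref{exp:log}). It does not appear in the static problem.

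\begin{theorem}\label{thm:static}
Assume {\rm(A1), (A2)} and $(\mathrm C_\theta)$. For $\lambda,\ep\in(0,1)$, let $u^\ep$ and $u$ be the bounded viscosity solutions to
\[
\lambda u^\ep+H\left(x,\frac x\ep,Du^\ep\right)=0,\qquad \lambda u+\Hb(x,Du)=0\qquad\text{in }\R^n.
\]
If $|Du|\le R$, then
\[
\|u^\ep-u\|_{L^\infty(\R^n)}\le \frac C\lambda\,\ep^{\frac\theta{1+\theta}}.
\]
\end{theorem}

Here $R=M/\lambda$ is always admissible, and $R$ can be chosen independently of $\lambda$ if $\Hb$ is coercive.

To let the dynamics depend on $x$, we use the following scale of conditions, indexed by $\alpha\in[0,1]$.

\smallskip
$(\mathrm P_\alpha)$ The functions $b,\ell$ are $\Z^n$-periodic in $y$. There is $K>0$ such that, for all $x$ and all $y\ne y'$, some frozen trajectory goes from $y$ to $y'+\Z^n$ in time at most $K|y-y'|^\alpha$.
\smallskip

The weakest of these conditions is $(\mathrm P_0)$, which is bounded-time controllability on the torus. The problems of \cite{HJ} satisfy $(\mathrm P_1)$. If $b=\sum_ia_iX_i(x,y)$ with $a_i\in[-1,1]$, and the smooth periodic fields $X_i(x,\cdot)$ satisfy H\"ormander's condition of step $m$ with uniform bounds, then the controllability in $(\mathrm P_{1/m})$ follows from \cite{NSW}.

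\begin{theorem}\label{thm:control}
Assume {\rm(A1)} and $(\mathrm P_0)$. Then $(\mathrm C_1)$ holds. Moreover, for $\ep\in(0,\frac12)$ and $(x,t)\in\R^n\times(0,T)$,
\begin{equation}\label{conclusion3}
|u^\ep(x,t)-u(x,t)|\le C\left(t\,r(\ep)+\min\{t,\ep\}\right)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $r(\ep)=\sqrt\ep$, if {\rm(A2)} holds;
\item[(ii)] $r(\ep)=\ep^{\alpha/(1+\alpha)}$, if $(\mathrm P_\alpha)$ holds with $\alpha>0$ and $\ell$ is uniformly $\alpha$-H\"older in $y$;
\item[(iii)] $r(\ep)=1/|\log\ep|$, if $\ell$ is uniformly H\"older in $y$ with some exponent.
\end{enumerate}
\end{theorem}

Case (i) contains \cite[Theorem 1.1]{HJ}. Our last result concerns the G-equation, for which $A=\overline B(0,1)$, $b=V(x,y)+\sigma(x)a$ and $\ell=0$. We write $\langle\cdot\rangle$ for the mean over the torus.

\begin{theorem}\label{thm:G}
Let $H(x,y,p)=\sigma(x)|p|-V(x,y)\cdot p$, where $\sigma,V$ are bounded and Lipschitz, $V$ is $\Z^n$-periodic in $y$, and
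\[
\operatorname{div}_yV=0,\qquad \sigma(x)\ge|\langle V(x,\cdot)\rangle|+\sigma_0\quad\text{for some }\sigma_0>0.
\]
Then \eqref{conclusion3} holds for all $t>0$, with
\[
r(\ep)=\sqrt\ep\quad\text{if }n=2,\qquad\qquad r(\ep)=\frac1{|\log\ep|}\quad\text{if }n\ge3.
\]
Both rates are optimal.
\end{theorem}

The condition on the mean flow is the one in \cite{CNS}. The oscillating part of $V$ may be arbitrarily large.

We now describe the proofs. As in \cite{HJ}, we freeze $x$ during time steps of length $h$. By duality, $(\mathrm C_\theta)$ says that an effective optimal motion of duration $h$ is nearly a convex combination of $n+2$ true trajectories. In a general medium we cannot splice these trajectories together. Instead, we follow only the one with the largest weight, which is at least $1/(n+2)$. The \emph{effective} dynamics can then carry out the share of the others during an additional time $(n+1)h$. This gives
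\[
\|S^\ep_hu(\cdot,t)-u(\cdot,t+h)\|_{L^\infty}\le C\left(h^2+\ep^\theta h^{1-\theta}\right)\qquad\text{for }t\ge(n+1)h.
\]
The restriction on $t$ forces geometrically growing steps near $t=0$, which produce the logarithm. Related uses of convex hulls appear in Alexander's work on subadditive functions \cite{Alex} and in the proof of the Steinitz lemma in \cite{GS}.

Theorem \ref{thm:control} combines the methods of \cite{Burago,TY,HJ} with a stability estimate for the frozen problem. For the planar G-equation, we prove that the effective Hamiltonian is Lipschitz in the flame speed $\sigma$. The reason is that a trajectory which is too sensitive to $\sigma$ admits a shortcut along a streamline.

\begin{remark}
Theorem \ref{thm:control}{\rm(ii)} is shown to be optimal for the H\"ormander exponents $\alpha=1/m$. The flow that attains the logarithmic rate in Theorem \ref{thm:G} is Lipschitz but not $C^1$. We do not determine the optimal rate for smooth flows when $n\ge3$.
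\end{remark}

\subsection*{Organization of this paper}
Sections \ref{sec:main}--\ref{sec:G} contain the proofs of Theorems \ref{thm:main}--\ref{thm:G}, in that order. Section \ref{sec:example} establishes the optimality statements. The Appendix proves the estimates for the frozen periodic problem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

The semigroups $S^\ep_t$ and $P_s^x$ preserve order and commute with the addition of constants. Let $F:\R^n\to\R$ be convex and $M$-Lipschitz, and let $Q_t$ be the solution operator of $U_t+F(DU)=0$. Define
\[
L(v):=\max_{|p|\le R}\{-p\cdot v-F(p)\}.
\]
This function is convex and $R$-Lipschitz, and it is the infimal convolution of the usual Lagrangian with $R|\cdot|$. Hence, for $R$-Lipschitz $\varphi$, the Hopf--Lax formula can be written as
\begin{equation}\label{eqn:HL}
Q_t\varphi(x)=\min_{v\in\R^n}\{\varphi(x+tv)+tL(v)\},
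\end{equation}
and there is a minimizer with $|v|\le M$.

We write $Q_t^x$ when $F=\Hb(x,\cdot)$. Suppose that $|\Hb(x,p)-\Hb(x',p)|\le\omega(|x-x'|)$ for $|p|\le R$, where $\omega$ is a modulus of continuity. Then \eqref{eqn:R} and comparison in the cone of dependence give
\begin{equation}\label{eqn:cone}
\left|u(x',t+\tau)-Q^x_\tau[u(\cdot,t)](x')\right|\le\tau\,\omega(|x'-x|+M\tau).
\end{equation}

Part (c) of the next lemma takes the place of curve cutting.

\begin{lemma}\label{lem:key}
Let $h>0$, $e\ge0$, and let $Z\subset\R^n\times\R$ be a nonempty bounded set such that
\begin{equation}\label{eqn:support}
\Big|\inf_{(z,c)\in Z}(c+p\cdot z)+hF(p)\Big|\le e\qquad\text{for }|p|\le R.
\end{equation}
Then, for every $R$-Lipschitz $\varphi$ and every $x\in\R^n$,
\begin{enumerate}
\item[(a)] $\inf_{(z,c)\in Z}\{c+\varphi(x+z)\}\ge Q_h\varphi(x)-e$;
\item[(b)] $\inf_{(z,c)\in\conv Z}\{c+\varphi(x+z)\}\le Q_h\varphi(x)+e$;
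\item[(c)] $\inf_{(z,c)\in Z}\{c+Q_{(n+1)h}\varphi(x+z)\}\le Q_{(n+2)h}\varphi(x)+(2n+3)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $Z$ by its closure. By \eqref{eqn:support},
\begin{equation}\label{eqn:below}
hL(z/h)\le c+e\qquad\text{for all }(z,c)\in\conv Z,
\end{equation}
which gives (a). For any $v\in\R^n$, the minimax theorem yields
\begin{equation}\label{eqn:minimax}
\min_{\conv Z}\{c+R|z-hv|\}=\max_{|p|\le R}\,\min_Z\{c+p\cdot(z-hv)\}\le hL(v)+e,
\end{equation}
which gives (b).

To prove (c), let $N=n+2$ and let $(\bar z,\bar c)$ be a minimizer on the left of \eqref{eqn:minimax}. By Carath\'eodory's theorem, it is a convex combination of $N$ points of $Z$. One of them, say $(z_1,c_1)$, has weight at least $1/N$. Therefore
\[
(z',c'):=\frac{N(\bar z,\bar c)-(z_1,c_1)}{N-1}\in\conv Z.
\]
Define $v'$ by $z_1+(N-1)hv'=Nhv$. Then $(N-1)(hv'-z')=N(hv-\bar z)$. Using the Lipschitz bound for $L$, then \eqref{eqn:below} at $(z',c')$, and finally \eqref{eqn:minimax}, we get
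\begin{align*}
c_1+(N-1)hL(v')&\le c_1+(N-1)(c'+e)+NR|\bar z-hv|\\
&=N\left(\bar c+R|\bar z-hv|\right)+(N-1)e\le NhL(v)+(2N-1)e.
\end{align*}
By \eqref{eqn:HL}, it follows that
\[
c_1+Q_{(N-1)h}\varphi(x+z_1)\le\varphi(x+Nhv)+NhL(v)+(2N-1)e.
\]
Choosing $v$ to minimize the right side proves (c).
\end{proof}

\begin{lemma}\label{lem:step}
Assume {\rm(A1), (A2)} and $(\mathrm C_\theta)$, and set $E(h):=h^2+\ep^\theta h^{1-\theta}$. For $0\le t<t+h<T$,
\[
S_h^\ep u(\cdot,t)\ge u(\cdot,t+h)-CE(h).
\]
If $t\ge(n+1)h$, or if $t=0$ and $g$ is semiconcave, then also
\[
S_h^\ep u(\cdot,t)\le u(\cdot,t+h)+CE(h).
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $F=\Hb(x,\cdot)$. Let $Z$ be the set of pairs $\big(\gamma(h)-x,\int_0^h\ell\,ds\big)$ over all trajectories starting at $x$, so that $S_h^\ep\varphi(x)=\inf_Z\{c+\varphi(x+z)\}$. By (A2), the curves $s\mapsto\gamma(\ep s)/\ep$ are exactly the frozen trajectories starting at $x/\ep$. Freezing the first argument of $\ell$ changes the cost by at most $M^2h^2$. Thus $(\mathrm C_\theta)$ gives \eqref{eqn:support} with
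\[
e=M^2h^2+K_R\,\ep^\theta h^{1-\theta}.
\]

The lower bound follows from Lemma \ref{lem:key}(a) with $\varphi=u(\cdot,t)$, together with \eqref{eqn:cone} for $\omega(\delta)=M\delta$.

If $t\ge(n+1)h$, take $\varphi=u(\cdot,t-(n+1)h)$. For $|z|\le Mh$, estimate \eqref{eqn:cone} gives
\[
|Q^x_{(n+1)h}\varphi(x+z)-u(x+z,t)|+|Q^x_{(n+2)h}\varphi(x)-u(x,t+h)|\le Ch^2.
\]
The upper bound now follows from Lemma \ref{lem:key}(c).

Finally, let $g$ be semiconcave. Choose a minimizer $|v|\le M$ for $Q^x_hg(x)$ and a supergradient $p$ of $g$ at $x+hv$. Then $|p|\le R$, and $g(x+z)\le g(x+hv)+p\cdot(z-hv)+Ch^2$ for $|z|\le Mh$. Hence
\[
S_h^\ep g(x)\le g(x+hv)-hp\cdot v-hF(p)+e+Ch^2\le Q_h^xg(x)+e+Ch^2,
\]
and we conclude by \eqref{eqn:cone}.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\Delta_\pm(t):=\sup_x\pm(u^\ep-u)(x,t)$. Both solutions stay within $M(1+R)t$ of $g$, so
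\begin{equation}\label{eqn:trivial}
\Delta_\pm(t)\le Ct.
\end{equation}
By Lemma \ref{lem:step} and the semigroup property,
\begin{equation}\label{eqn:recursion}
\Delta_\pm(t+h)\le\Delta_\pm(t)+CE(h),
\end{equation}
where the inequality for $\Delta_+$ is subject to the restriction in that lemma. The function $E$ is increasing, and $h_*:=\ep^{\theta/(1+\theta)}$ satisfies $E(h_*)=2h_*^2$.

\medskip
Step 1: Reduce to the initial layer.
\medskip

Let $\tau:=\min\{t,(n+1)h_*\}$. If $t>\tau$, divide $[\tau,t]$ into at most $t/h_*$ intervals of length at most $h_*$. Both inequalities in \eqref{eqn:recursion} apply on each interval. Therefore, in all cases,
\begin{equation}\label{eqn:layer}
\Delta_\pm(t)\le\Delta_\pm(\tau)+Cth_*,\qquad E(\tau)\le Cth_*+\ep^\theta t^{1-\theta}.
\end{equation}

\medskip
Step 2: Estimate the initial layer.
\medskip

A single step gives $\Delta_-(\tau)\le CE(\tau)$. If $g$ is semiconcave, it also gives $\Delta_+(\tau)\le CE(\tau)$.

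For general $g$, put $\tau_j:=\big(\frac{n+1}{n+2}\big)^j\tau$. Since $\tau_{j+1}=(n+1)(\tau_j-\tau_{j+1})$, we may apply \eqref{eqn:recursion} on $[\tau_{j+1},\tau_j]$. For every integer $J\ge0$, we obtain
\[
\Delta_+(\tau)\le C\tau_J+C\sum_{j=0}^{J-1}E(\tau_j).
\]
If $\theta<1$, letting $J\to\infty$ gives $\Delta_+(\tau)\le CE(\tau)$. If $\theta=1$, we take the first $J$ with $\tau_J\le\ep$ and get
\[
\Delta_+(\tau)\le C\tau^2+C\ep\log(1+\tau/\ep).
\]
Together with \eqref{eqn:trivial} and \eqref{eqn:layer}, these bounds prove (i) and (ii).

\medskip
Step 3: Prove the converse.
\medskip

Fix $x,y,p,s$. Take $g=\pi_p$, $y_0=y-x/\ep$ and $t=\ep s$. Freezing the first argument of $\ell$ gives
\[
|u^\ep(x,t)-p\cdot x-\ep w(x,p;y,s)|\le M^2t^2.
\]
Since $\Hb$ is Lipschitz, comparison gives $|u(x,t)-p\cdot x+t\Hb(x,p)|\le Ct^2$. Insert these two estimates in \eqref{conclusion}, divide by $\ep$, and let $\ep\to0$. The result is $|w+s\Hb|\le Cs^{1-\theta}$.
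\end{proof}

\section{Proof of Theorem \ref{thm:static}}

\begin{proof}
By comparison, $|\lambda u|\le M$. Replace $\ell$ by $\ell-\lambda u(x)$, and denote the resulting semigroup by $\widetilde S^\ep_t$. The new problem satisfies (A1) and (A2) with constant $2M+R$. It also satisfies $(\mathrm C_\theta)$, with the same $K_R$ and with effective Hamiltonian $\Hb+\lambda u$. The function $u$ is a time-independent solution of the new effective equation. Lemma \ref{lem:step}, with $h=\ep^{\theta/(1+\theta)}$ and $t=(n+1)h$, therefore gives
\[
\|\widetilde S_h^\ep u-u\|_{L^\infty}\le Ch^2.
\]

By dynamic programming, $u^\ep$ is a fixed point of the operator
\[
\mathcal S\varphi(x):=\inf\left\{\int_0^he^{-\lambda s}\ell\,ds+e^{-\lambda h}\varphi(\gamma(h))\right\},
\]
which is a contraction with factor $e^{-\lambda h}$. Along any trajectory, the expressions minimized in $\mathcal Su$ and in $\widetilde S^\ep_hu$ differ by
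\[
\int_0^h(e^{-\lambda s}-1)\ell\,ds+\lambda\int_0^h\left(u(\gamma(s))-e^{-\lambda s}u(\gamma(h))\right)ds=O(h^2).
\]
Hence $\|\mathcal Su-u\|_{L^\infty}\le Ch^2$, and $\|u^\ep-u\|_{L^\infty}\le Ch^2/(1-e^{-\lambda h})\le Ch/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:control}}

\subsection{Preliminaries}

The following noncoercive version of the estimate of \cite{TY} is proved in the Appendix.

\begin{lemma}\label{lem:frozen}
Assume {\rm(A1)} and $(\mathrm P_\alpha)$ for some $\alpha\in[0,1]$. Then $(\mathrm C_1)$ holds. For every $R$-Lipschitz $\varphi$ and all $x$ and $s$,
\begin{gather}
|P_s^x\varphi(y)-P_s^x\varphi(y')|\le C|y-y'|^\alpha\qquad\text{if }0<|y-y'|\le\sqrt n,\label{eqn:holder}\\
\|P_s^x\varphi-Q_s^x\varphi\|_{L^\infty}\le C.\label{eqn:frozen}
\end{gather}
The constants $C$ and $K_R$ depend only on $n,M,K,R$.
\end{lemma}

In cases (i), (ii), (iii) of Theorem \ref{thm:control}, let $\omega(\delta)$ be $\delta$, $\delta^\alpha$, $1/\log(2+1/\delta)$, respectively. The logarithmic time step in the next proof is a familiar device in averaging theory.

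\begin{lemma}\label{lem:stable}
Under the hypotheses of Theorem \ref{thm:control}, fix $x,y\in\R^n$ and $s,\delta>0$. Let $P'$ be the control semigroup of continuous coefficients $b'(y,a),\ell'(y,a)$ that are bounded by $M$, with $b'$ Lipschitz in $y$. Suppose that they differ from $b(x,\cdot,\cdot),\ell(x,\cdot,\cdot)$ by at most $\delta$ on $\overline B(y,Ms)\times A$. In case {\rm(i)}, suppose also that $b'=b$. Then, for $R$-Lipschitz $\varphi$,
\[
|P'_s\varphi(y)-P^x_s\varphi(y)|\le C(1+s\,\omega(\delta)).
\]
\end{lemma}

\begin{proof}
Case (i) is immediate because the trajectories coincide. In the other cases we may assume that $\delta$ is small, since the left side is at most $Cs$. Set $\tau_0=1$ in case (ii) and $\tau_0=|\log\delta|/(4M)$ in case (iii). Let $k=\lceil s/\tau_0\rceil$ and $\tau=s/k$.

Let $0\le j<k$, and start the two systems with the same control from a point of $\overline B(y,Mj\tau)$. By Gronwall's inequality, their distance up to time $\tau$ is at most $\delta\tau e^{M\tau}$. This is at most $C\delta$ in case (ii) and at most $\sqrt\delta$ in case (iii). The H\"older continuity of $\ell$ and \eqref{eqn:holder} then give, on that ball,
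\[
\left|P'_\tau P^x_{s-(j+1)\tau}\varphi-P^x_{s-j\tau}\varphi\right|\le
\begin{cases}C\delta^\alpha&\text{in case (ii)},\\ C&\text{in case (iii)}.\end{cases}
\]
The same bound holds at $y$ after $P'_{j\tau}$ is applied to both functions. Summing over $j$ and using $k\le1+s/\tau_0$ proves the lemma.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Apply Lemma \ref{lem:stable} with $(b',\ell')=(b,\ell)(x',\cdot,\cdot)$ and $\varphi=\pi_p$. Dividing by $s$ and letting $s\to\infty$, we find
\begin{equation}\label{eqn:modulus}
|\Hb(x,p)-\Hb(x',p)|\le C\omega(|x-x'|)\qquad\text{for }|p|\le R.
\end{equation}
Next, apply the lemma at $y=x/\ep$ with $(b',\ell')(y,a)=(b,\ell)(\ep y,y,a)$, $s=h/\ep$, $\delta=M^2h$ and data $\varphi(\ep\,\cdot)/\ep$. Together with \eqref{eqn:frozen}, it gives
\begin{equation}\label{eqn:onestep}
|S_h^\ep\varphi(x)-Q_h^x\varphi(x)|\le C(\ep+h\,\omega(h))
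\end{equation}
for every $R$-Lipschitz $\varphi$.

By \eqref{eqn:cone}, \eqref{eqn:modulus} and \eqref{eqn:onestep}, we have $\Delta_\pm(t+h)\le\Delta_\pm(t)+C(\ep+h\omega(h))$ whenever $t+h<T$. For any $h_*>0$, dividing $[0,t]$ into $\lceil t/h_*\rceil$ equal steps yields
\[
\Delta_\pm(t)\le C\ep+Ct\left(\frac\ep{h_*}+\omega(h_*)\right).
\]
Take $h_*=\sqrt\ep$ in cases (i) and (iii), and $h_*=\ep^{1/(1+\alpha)}$ in case (ii). With \eqref{eqn:trivial}, this proves \eqref{conclusion3}.
\end{proof}

\section{Proof of Theorem \ref{thm:G}}\label{sec:G}

\subsection{Preliminaries}

In this subsection, $V=V(y)$ is periodic and divergence free, $|V|,\mathrm{Lip}(V)\le M$, and $\sigma$ is a constant with
\begin{equation}\label{eqn:sigma}
|\langle V\rangle|+\sigma_0\le\sigma\le M.
\end{equation}
Constants depend only on $n,M,\sigma_0$. We write $\Hb_\sigma(p)$ for the effective Hamiltonian. The first lemma is essentially known (see \cite{XY,CNS}), and we prove it to record the uniformity.

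\begin{lemma}\label{lem:Gcontrol}
The system $\dot\eta=V(\eta)+\sigma a$, $|a|\le1$, satisfies $(\mathrm P_0)$ with $K\le C$, and $\Hb_\sigma(p)\ge\sigma_0|p|$.
\end{lemma}

\begin{proof}
Let $B\subset\T^n$ be a ball of diameter $\delta=\min\{\frac14,\frac{\sigma_0}{M+2}\}$. The flow $\Phi_s$ of $V$ preserves volume. Hence there are $z\in B$ and an integer $1\le k\le1+1/|B|$ with $\Phi_k(z)\in B$. Any two points of $B$ are then joined in time $k$ by a curve $\eta(s)=\Phi_s(z)+\zeta(s)$, where $\zeta$ is affine, $|\zeta|\le\delta$ and $|\dot\zeta|\le2\delta$. This curve is a trajectory, since $|\dot\eta-V(\eta)|\le(M+2)\delta\le\sigma$. A chain of such balls gives $(\mathrm P_0)$.

The function $w$ is Lipschitz on bounded time intervals. Integrating its equation over $\T^n$ gives $\frac d{ds}\langle w\rangle\le-\sigma|p|+\langle V\rangle\cdot p\le-\sigma_0|p|$.
\end{proof}

\begin{lemma}\label{lem:planar}
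Let $n=2$. If $\sigma<\sigma'$ both satisfy \eqref{eqn:sigma}, then
\[
0\le\Hb_{\sigma'}(p)-\Hb_\sigma(p)\le C(\sigma'-\sigma)|p|.
\]
\end{lemma}

\begin{proof}
Enlarging the sets of admissible velocities increases the effective Hamiltonian. This gives the first inequality. It also lets us assume that $V$ is smooth. Indeed, if $\widetilde V$ is a mollification with $|V-\widetilde V|\le\delta$, then the velocity sets of $(V,\sigma)$ lie between those of $(\widetilde V,\sigma\pm\delta)$, and we may let $\delta\to0$. By homogeneity, we also assume $|p|=1$.

\medskip
Step 1: Pass to a minimal time problem.
\medskip

For large $d$, let $\mathcal T=\mathcal T(\sigma)$ be the least time in which a trajectory from $0$ reaches $\{p\cdot y\le-d\}$. The velocity sets are compact and convex, so the minimum is attained and $\mathcal T$ is lower semicontinuous in $\sigma$. Since $\mathcal T$ is also nonincreasing, it is right continuous. We have $w(p;0,\mathcal T)=-d$, so $(\mathrm C_1)$ gives
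\begin{equation}\label{eqn:time}
|\mathcal T(\sigma)\Hb_\sigma(p)-d|\le K_1.
\end{equation}

Let $\eta$ be a time-optimal trajectory. It minimizes $p\cdot\eta(\mathcal T)$ among trajectories of duration $\mathcal T$ from $0$. By Pontryagin's maximum principle,
\[
\dot\eta=V(\eta)+\sigma a,\qquad a=-\frac q{|q|},\qquad\dot q=-DV(\eta)^{\mathsf T}q,\qquad q(\mathcal T)=p,
\]
and $\mathcal E:=-q\cdot\dot\eta$ is constant. Since $\mathcal T$ is a first hitting time, $\mathcal E=-p\cdot\dot\eta(\mathcal T)\ge0$. Set $\nu:=a\cdot\dot\eta=\mathcal E/|q|$. Then $|\dot a|\le M$, and
\begin{equation}\label{eqn:nu}
0\le\nu(s')\le e^{M|s-s'|}\nu(s),\qquad |\dot\eta|^2=|V|^2-\sigma^2+2\sigma\nu,\qquad V\cdot\dot\eta=|\dot\eta|^2-\sigma\nu.
\end{equation}
For $s<s'$, apply $(\mathrm C_1)$ to the parts of $\eta$ before $s$ and after $s'$. With \eqref{eqn:time} and Lemma \ref{lem:Gcontrol}, this gives
\begin{equation}\label{eqn:length}
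\int_s^{s'}|\dot\eta|\ge p\cdot(\eta(s)-\eta(s'))\ge\sigma_0(s'-s)-3K_1.
\end{equation}

We will choose a large constant $\tau$, then a small constant $\rho$, and then a small constant $\mu$, all depending only on $M,\sigma_0$. Steps 2 and 3 derive a contradiction from the assumption that
\begin{equation}\label{eqn:contra}
\nu\le\mu\quad\text{on an interval }I\subset[0,\mathcal T]\text{ of length }\tau.
\end{equation}

\medskip
Step 2: Find a short arc with both ends on one streamline.
\medskip

Let $\psi$ be a stream function, so that $D\psi=V^\perp$. The function $\psi(y)-\langle V\rangle^\perp\cdot y$ is periodic, with oscillation at most $C$. Put $f(s):=\psi(\eta(s))$. Then $\dot f=\sigma V^\perp\cdot a=\sigma\dot\eta^\perp\cdot a$ is $C$-Lipschitz, and on $I$,
\[
|\dot f|=\sigma\sqrt{|\dot\eta|^2-\nu^2}\ge\sigma(|\dot\eta|-\mu).
\]
By \eqref{eqn:sigma} and \eqref{eqn:length}, if $\mu\le\sigma_0^2/(4M)$ and $\tau$ is large, then
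\[
\int_I|\dot f|-\left|\int_I\dot f\right|\ge(\sigma-|\langle V\rangle|)\int_I|\dot\eta|-M\mu\tau-C\ge\frac{\sigma_0^2\tau}2.
\]
Thus $\dot f\ge\sigma_0^2/4$ at some point of $I$, and $\dot f\le-\sigma_0^2/4$ at another.

Recall that $\dot f$ is $C$-Lipschitz and $|\dot f|\le M|\dot\eta|$. For small $\rho$, the curve $\eta|_I$ therefore contains an arc of length $\rho$ along which $\psi$ increases, and another along which $\psi$ decreases. Slide an arc of length $\rho$ from one to the other. By the intermediate value theorem, there is $[s_1,s_2]\subset I$ with
\[
\int_{s_1}^{s_2}|\dot\eta|=\rho,\qquad\psi(\eta(s_1))=\psi(\eta(s_2)).
\]

\medskip
Step 3: Take a shortcut along the streamline.
\medskip

Choose Euclidean coordinates in which $\eta(s_1)=0$ and $V(0)=(v,0)$ with $v\ge0$. Since $V\cdot a=\nu-\sigma$, we have $\sigma_0/2\le v\le M$. On $[-4\rho,4\rho]^2$ we have $V=(v,0)+O(\rho)$, so $\psi$ is strictly monotone on vertical segments there.

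The streamline $\Phi_s(0)$ meets the vertical line through $\eta(s_2)$ inside $[-2\rho,2\rho]^2$, at a time $s_*\in\R$ with $|s_*|\le\rho/(v-C\rho)$. As $\psi$ is constant on streamlines, $\Phi_{s_*}(0)=\eta(s_2)$. On the other hand, \eqref{eqn:nu} gives $|\dot\eta|^2\le v^2-\sigma_0^2/2<(v-C\rho)^2$ on $[s_1,s_2]$ when $\rho,\mu$ are small. Therefore
\[
|s_*|<s_2-s_1.
\]

It remains to determine the sign of $s_*$. For $y\in[-2\rho,2\rho]^2$, follow the solution of $dy_1/dy_2=-V_2/V_1$ through $y$ until it meets the horizontal axis, at a point $(\Theta(y),0)$. The right side of this equation is $O(\rho)$ and $C$-Lipschitz. Hence the solution stays in $[-4\rho,4\rho]^2$, and $\partial_1\Theta=e^{O(\rho)}$. The level curves of $\Theta$ are orthogonal to $V$, so $vD\Theta=mV$ for a function $m$ with $\frac12\le m\le2$. By \eqref{eqn:nu} and the Cauchy--Schwarz inequality,
\[
v\,\Theta(\eta(s_2))=\int_{s_1}^{s_2}m\left(|\dot\eta|^2-\sigma\nu\right)ds\ge\frac{\rho^2}{2\tau}-2M\mu\tau>0
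\]
if $\mu$ is small enough. Since $\Theta(0)=0$ and $\Theta$ increases along the flow, $s_*>0$.

Replacing $\eta|_{[s_1,s_2]}$ by the streamline, with control $a=0$, now gives a trajectory that reaches the target before time $\mathcal T$. This contradiction rules out \eqref{eqn:contra}.

\medskip
Step 4: Vary the flame speed.
\medskip

Take $d$ so large that $\mathcal T\ge\tau$ for all $\sigma$ in \eqref{eqn:sigma}. Every interval of length $\tau$ in $[0,\mathcal T]$ contains a point where $\nu>\mu$. By \eqref{eqn:nu}, it follows that $\nu\ge c:=\mu e^{-M\tau}$ on $[0,\mathcal T]$. In other words, $\mathcal E>0$ and $|q|\le\mathcal E/c$.

Extend the control $a$ by a constant beyond $\mathcal T$, keeping it continuous. Let $\eta_\delta$ be the trajectory with this control and with speed $\sigma-\delta$. For $\delta,s\to0^+$, the adjoint equation gives
\[
p\cdot\eta_\delta(\mathcal T+s)=-d+\delta\int_0^{\mathcal T}|q|-\mathcal Es+o(\delta+s).
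\]
Taking $s=2\delta\mathcal T/c$, we see that $\mathcal T(\sigma-\delta)\le(1+2\delta/c)\mathcal T(\sigma)$ for all small $\delta>0$.

Thus $\mathcal T$ is also left continuous, and the lower left Dini derivative of $\log\mathcal T$ is at least $-2/c$ everywhere. Hence $\mathcal T(\sigma)\le e^{2(\sigma'-\sigma)/c}\,\mathcal T(\sigma')$. Letting $d\to\infty$ in \eqref{eqn:time}, we obtain $\Hb_{\sigma'}(p)\le e^{2(\sigma'-\sigma)/c}\,\Hb_\sigma(p)$. Since $\Hb_\sigma(p)\le2M$, the lemma follows.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
By Lemma \ref{lem:Gcontrol}, $(\mathrm P_0)$ holds and $\Hb$ is coercive. By \eqref{eqn:modulus}, $\Hb$ is uniformly continuous for bounded $p$. Thus \eqref{eqn:R} holds with $T=\infty$, and Theorem \ref{thm:control}(iii) gives the logarithmic rate.

Let $n=2$ and let $h$ be small. For $|x'-x|\le Mh$, the disc of admissible velocities at $(x',y)$ lies between the discs with center $V(x,y)$ and radii $\sigma(x)\pm Ch$. Lemma \ref{lem:planar}, applied with $\sigma_0/2$ and $2M$, therefore gives \eqref{eqn:modulus} with $\omega(\delta)=\delta$.

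The same inclusions place $S^\ep_h\varphi(x)$ between the values of the two frozen problems with speeds $\sigma(x)\pm Ch$. By \eqref{eqn:frozen} and Lemma \ref{lem:planar}, both values are within $C(\ep+h^2)$ of $Q^x_h\varphi(x)$. This is \eqref{eqn:onestep} with $\omega(\delta)=\delta$, and that estimate is trivial when $h$ is not small. The last paragraph of the proof of Theorem \ref{thm:control} now gives $r(\ep)=\sqrt\ep$.

Optimality is proved in Propositions \ref{exp:G3} and \ref{exp:G2}.
\end{proof}

\section{Examples}\label{sec:example}

In each example, $H$ and $g$ are independent of $\ep$. We bound $u$ from above by the following standard consequence of convexity: if a $C^1$ curve $\gamma$ satisfies $\Hb(\gamma(s),p)\ge-\dot\gamma(s)\cdot p$ for all $s$ and $p$, then
\begin{equation}\label{eqn:upper}
u(\gamma(0),t)\le g(\gamma(t)).
\end{equation}

We begin with the exponent in Theorem \ref{thm:main}. The example for $\theta=1$ is periodic and coercive, so it also applies to Theorem \ref{thm:control}(i).

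\begin{proposition}
For every $\theta\in(0,1]$, there is a Hamiltonian with $n=2$ satisfying {\rm(A1), (A2)} and $(\mathrm C_\theta)$ such that, for $g=0$, small $\ep$ and $t\ge\ep^{\theta/(1+\theta)}$,
\[
u^\ep(0,t)-u(0,t)\ge\frac t{32}\,\ep^{\frac\theta{1+\theta}}.
\]
\end{proposition}

\begin{proof}
Take $A=[-1,1]^2$, $b=a$ and
\[
\ell=\min\{|x_1|,1\}+1-\beta(y_2)a_1+|a_2|,
\]
where $\beta:\R\to[-1,1]$ is chosen as follows. If $\theta=1$, let $\beta(y_2)=\cos2\pi y_2$. Then $(\mathrm C_1)$ holds by Lemma \ref{lem:frozen}. If $\theta<1$, let $\kappa=\theta/(1-\theta)$ and interpolate linearly between the values
\[
\beta(j)=\begin{cases}1-|j|_2^\kappa,&j\text{ even},\\ -1+|3j-1|_2^\kappa,&j\text{ odd},\end{cases}
\]
where $|\cdot|_2$ is the $2$-adic absolute value.

For $\theta<1$ and $k\ge1$, the function $\beta$ is within $2^{-k\kappa}$ of a $2^k$-periodic function. Lemma \ref{lem:frozen}, rescaled to period $2^k$, gives $\Hb_k$ with $|w+s\Hb_k|\le C2^k+s2^{-k\kappa}$. Hence $\Hb_k$ converges to some $\Hb$, and $|w+s\Hb|\le C2^k+2s2^{-k\kappa}$. For $s\ge1$, choosing $2^k$ comparable to $s^{1-\theta}$ proves $(\mathrm C_\theta)$. For $s<1$, it follows from $|w+s\Hb|\le Cs$.

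In both cases $\sup\beta=1$ and $\inf\beta=-1$. The controls $a=(\pm1,0)$ show that $\Hb(0,p)\ge|p_1|\ge0$, so $u(0,t)\le0$ by \eqref{eqn:upper}.

Let $h=\ep^{\theta/(1+\theta)}$. For small $\ep$, the sets $\{\beta\ge1-h\}$ and $\{\beta\le-1+h\}$ are at distance at least $h^2/(4\ep)$. This is clear if $\theta=1$. If $\theta<1$, every point of either set is within distance $1$ of an integer in the same set. For integers $j$ in the first set and $j'$ in the second, the nonzero integer $3(j'-j)-1$ has $2$-adic absolute value at most $h^{1/\kappa}$. So $|3(j'-j)-1|\ge h^{-1/\kappa}=h^2/\ep$, which implies the claim.

Suppose that a trajectory $\gamma$ has cost at most $h^2/16$ on a time interval of length $h$. Then $\gamma_2/\ep$ varies by at most $h^2/(16\ep)$ there, so it avoids one of the two sets. For one choice of sign, we thus have $1-\beta a_1\ge\frac h2(1\mp a_1)$ throughout the interval. Hence $\int(1\mp a_1)\le h/8$, and $\gamma_1$ stays within $h/8$ of an affine function of slope $\pm1$. But then
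\[
\int\min\{|\gamma_1|,1\}\ge\frac{h^2}4-\frac{h^2}8>\frac{h^2}{16},
\]
a contradiction. Therefore $u^\ep(0,t)\ge\lfloor t/h\rfloor h^2/16\ge th/32$.
\end{proof}

The next example shows that the logarithm in \eqref{conclusionlog} is needed.

\begin{proposition}\label{exp:log}
There are Hamiltonians $H=H(y,p)$ satisfying {\rm(A1), (A2)} and $(\mathrm C_1)$ such that, for $g(x)=-x_1+|x_2|$ and large $t/\ep$,
\[
\sup_x\,(u^\ep-u)(x,t)\ge\frac\ep{72}\log\frac t\ep.
\]
One can take $H$ coercive with $n=2$, or periodic with $n=4$.
\end{proposition}

\begin{proof}
Let $W\in C(\R^2)$ vanish outside $\Omega:=\{y_1\le-1,\ |y_2|\le2\sqrt{|y_1|}\}$. Assume that $0\le W\le1/|y_1|$ on $\Omega$, and that $W=1/|y_1|$ on $\{y_1\le-2,\ |y_2|\le\sqrt{|y_1|}\}$. Take $A=[-1,1]^2$, $b=a$, and
\[
\ell=\tfrac12a_2^2+W(y)\max\{a_1,0\},\qquad\Hb(p)=\max_{a\in A}\left\{-a\cdot p-\tfrac12a_2^2\right\}.
\]

The excess $\ell+a\cdot p+\Hb(p)$ is nonnegative. To prove $(\mathrm C_1)$, it suffices to find, from every point, an infinite trajectory with uniformly bounded total excess. Let $(a_1,q)$, with $a_1=\pm1$, attain the maximum in $\Hb(p)$. If $a_1=-1$, or if the initial point has $y_1\ge-256$, this constant control works. Otherwise the initial point has $y_1=-S<-256$, and the constant control follows a line $y_2=m-q\tau$, where $\tau=-y_1$. There are two cases.
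\begin{enumerate}
\item Let $|q|\ge\frac12$. Two values $\tau<\tau'$ at which the line is in $\Omega$ satisfy $\tau'-\tau\le8\sqrt{\tau'}$. So $\tau'\le256$ or $\tau\ge\tau'/2$, and the excess is at most $\log256$.
\item Let $|q|<\frac12$, so that $q=-p_2$. Use $a=(1,q\pm8/\sqrt S)$ for time $S/2$, with the sign of $m$. This has excess at most $16+\log2$. Then return to $a=(1,q)$, on a line whose intercept satisfies $|m'|\ge4\sqrt S$. Where the remaining trajectory is in $\Omega$, we have $|m'|/2\le|q|\tau\le3|m'|/2$. The remaining excess is thus at most $\log3$.
\end{enumerate}

Now let $x=(-t,0)$ and $s=t/\ep$. By \eqref{eqn:upper}, $u(x,t)\le g(0)=0$. Also, $u^\ep(x,t)=\ep\inf J$, where
\[
J=\int_0^s\left(1-a_1+W(\eta)\max\{a_1,0\}+\tfrac12a_2^2\right)ds'+|\eta_2(s)|,\qquad\eta(0)=(-s,0).
\]
We may suppose that $J\le\log s$. Put $\xi(\tau)=\eta(s-\tau)$. For large $s$ and $\tau\in[\sqrt s,s]$, we have $2\le\tau\le-\xi_1(\tau)\le2\tau$ and $|\xi_2(0)|\le\sqrt\tau/2$.

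If $|\xi_2(\tau)|\le\sqrt\tau$, the integrand of $J$ is at least $W\ge1/(2\tau)$. Otherwise $|\xi_2(\tau)-\xi_2(0)|^2/\tau^2\ge1/(4\tau)$. By Hardy's inequality,
\[
\frac18\log s=\int_{\sqrt s}^s\frac{d\tau}{4\tau}\le J+\int_0^s\frac{|\xi_2(\tau)-\xi_2(0)|^2}{\tau^2}\,d\tau\le J+4\int_0^sa_2^2\le9J.
\]

For the periodic example, take $n=4$ and
\[
b=\left(a_1,\ a_2,\ \tfrac1\pi a_1\cos^2\pi y_3,\ \tfrac1\pi a_2\cos^2\pi y_4\right).
\]
Replace $W(y)$ by $W(\tan\pi y_3,\tan\pi y_4)$, extended by zero where a tangent is undefined. This function is continuous because $W$ vanishes at infinity. Where it is defined, the pair $(\tan\pi\eta_3,\tan\pi\eta_4)$ has velocity $a$. The set where it is undefined is invariant, and $\eta_3,\eta_4$ never move by more than $1$. So $(\mathrm C_1)$ holds with the same $\Hb(p_1,p_2)$. The lower bound applies at $x=(-t,0,x_3,0)$, where $\tan(\pi x_3/\ep)=-t/\ep$.
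\end{proof}

We turn to Theorem \ref{thm:control}(ii) with $\alpha=1/m$.

\begin{proposition}
Let $m\ge2$ be an integer, $n=3$, $A=[-1,1]^3$, $g=0$, and
\begin{align*}
b&=\left(a_1,\ a_2,\ a_1\sin x_1+a_3\sin^{m-1}2\pi y_2\right),\\
\ell&=1-a_1\cos2\pi y_2+|a_2|+|a_3|+|\sin2\pi y_2|+|\sin\pi y_3|^{1/m}.
\end{align*}
Then $(\mathrm P_{1/m})$ holds, and there is $c>0$ such that $u^\ep(0,1)-u(0,1)\ge c\,\ep^{1/(m+1)}$ for small $\ep$.
\end{proposition}

\begin{proof}
The first two coordinates are controlled directly. To change $y_3$ by a small amount $\delta$, move $y_2$ by $O(|\delta|^{1/m})$ to a point where $|\sin2\pi y_2|\ge|\delta|^{1/m}$, use $a_3$, and move back. This proves $(\mathrm P_{1/m})$. It also shows that each $y\pm e_i$ is reached from $y$ in bounded time, so $\Hb$ is coercive. At $x=0$, the velocities $\pm e_1$ can be maintained at zero cost. Hence $\Hb(0,\cdot)\ge0$ and $u(0,1)\le0$.

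Let $S=\lceil\ep^{-1/(m+1)}\rceil$ and $h=\ep S\ge S^{-m}$. It suffices to find $c>0$ such that every rescaled trajectory $\eta(s)=\gamma(\ep s)/\ep$ has cost at least $c$ on every time interval of length $S$. Suppose that the cost on such an interval is less than a small constant $c$.

Then $\cos2\pi\eta_2$ keeps a constant sign $\pm$, and $\ell\ge\frac12(1\mp a_1)$. So $\eta_1$ is within $2c$ of an affine function of slope $\pm1$. Consequently, $|\sin\ep\eta_1|\ge h/20$ throughout at least half of the $S$ unit subintervals. One of these, say $I$, has cost $j\le2c/S$.

On $I$ we have $|\sin2\pi\eta_2|\le(1+2\pi)j$, and therefore
\[
\int_I|a_3\sin^{m-1}2\pi\eta_2|\le Cj^m\le Cc^mh.
\]
Let $\mu=\min_I|\sin\ep\eta_1|\ge h/20$. For small $\ep$, we have $|\sin\ep\eta_1|\le\mu+\ep\le2\mu$ on $I$. Thus, whenever $s,s+\frac14\in I$,
\[
\frac12\ge\left|\eta_3\left(s+\tfrac14\right)-\eta_3(s)\right|\ge\frac\mu4-4\mu j-Cc^mh\ge\frac h{160}.
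\]
The last term of $\ell$ now gives $j\ge c_1h^{1/m}\ge c_1/S$, with $c_1>0$ independent of $c$. This is a contradiction if $c<c_1/2$.
\end{proof}

The following example shows that a slowly varying flame speed can destroy every algebraic rate. It proves the optimality of Theorem \ref{thm:control}(iii), and of Theorem \ref{thm:G} for $n\ge3$.

\begin{proposition}\label{exp:G3}
Let $n\ge3$, $\sigma(x)=1-\frac{x_2^2}{2(1+x_2^2)}$ and $g(x)=-x_1$. There is a periodic, Lipschitz, divergence free field $V=V(y)$ with mean zero such that the solutions of the G-equation satisfy
\[
u^\ep(0,t)-u(0,t)\ge\frac t{\log(64/\ep^2)}-6\ep\qquad\text{for all }\ep\in(0,1),\ t>0.
\]
\end{proposition}

\begin{proof}
Write $\zeta=(y_2-\frac12,y_3)\in\T^2$, and let $d$ be the distance from $\zeta$ to $0$ in $\T^2$. Choose $\psi\in C^{1,1}(\T^2)$ with $\psi=\zeta_1(1+|\zeta|)$ for $|\zeta|\le\frac14$. For a large constant $B$, set
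\[
V=\left(B\Big(1-\frac d{\langle d\rangle}\Big),\ -\partial_{\zeta_2}\psi,\ \partial_{\zeta_1}\psi,\ 0,\dots,0\right).
\]
This field has the required properties. Moreover, $V_1\le B(1-d)$ everywhere, and $V_3\ge1+d$ where $d\le\frac14$.

If $x_2=0$, the control $a=-e_3$ keeps a frozen trajectory on $\{\zeta=0\}$ with velocity $Be_1$. Hence $\Hb(x,p)\ge-Bp_1$ for such $x$, and \eqref{eqn:upper} gives $u(0,t)\le-Bt$.

Let $\delta=\ep^2/64$ and $N=\log(1/\delta)$. Consider any rescaled trajectory, $\dot\eta=V(\eta)+\sigma(\ep\eta)a$. Where $d\le\frac14$, we have $|\ep\eta_2|\ge\ep/4$, so $\frac12\le\sigma\le1-\delta$. Since $|a_3|\le1-a_1^2/2$, it follows that
\[
\dot\eta_3\ge\delta+d+\frac{a_1^2}4\qquad\text{where }d\le\tfrac14.
\]
Define
\[
F(z)=\int_0^z\left(\frac1{N(\delta+|z'|)}+\frac1{\sqrt{\delta+|z'|}}\right)dz'.
\]
Then $|F|\le3$ on $[-\frac14,\frac14]$. Because $|\zeta_2|\le d$, along the trajectory we have
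\[
\frac d{ds}F(\zeta_2)\ge\frac1N+\sqrt{\delta+d}+\frac{a_1^2}{4\sqrt{\delta+d}}\ge\frac1N+|a_1|\qquad\text{where }d\le\tfrac14.
\]

Let $\phi=\chi(d)F(\zeta_2)$, where $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Then $\dot\phi\ge\frac1N+|a_1|$ where $d\le\frac18$. Elsewhere $\dot\phi\ge-C_0$, with $C_0$ independent of $B$ and $\ep$. Also, $B-\dot\eta_1\ge Bd-|a_1|$. With $B=8(C_0+2)$, we conclude that
\[
B-\dot\eta_1+\dot\phi\ge\frac1N\qquad\text{almost everywhere}.
\]
Integrating over $[0,t/\ep]$ and using $|\phi|\le3$ gives $u^\ep(0,t)\ge-Bt+t/N-6\ep$.
\end{proof}

Finally, the planar rate is attained by a shear flow.

\begin{proposition}\label{exp:G2}
Let $n=2$, $\sigma=1$ and $g(x)=-x_1$. There are a field $V$ as in Theorem \ref{thm:G} and a constant $c>0$ such that $\sup_x(u^\ep-u)(x,1)\ge c\sqrt\ep$ for small $\ep$.
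\end{proposition}

\begin{proof}
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Set
\[
V=(\cos4\pi y_2+k(x)\cos2\pi y_2,\ 0),\qquad k(x)=\sum_{j\ge1}\chi(x_2-10j)\,2^{-j}\sin(2^jx_1).
\]
Choose $h=2^{-j}\in(\sqrt\ep/2,\sqrt\ep]$ and $x=(0,10j)$. Up to time $1$, trajectories from $x$ stay in the strip where $k=h\sin(x_1/h)$. Let $G(\xi)=\int_0^\xi(2+|k|)^{-1}dx_1$, with $k$ evaluated in this strip. Using $a=e_1$ on the lines $y_2=0$ and $y_2=\frac12$, we see that $\Hb(\cdot,p)\ge-(2+|k|)p_1$. Thus $u(x,1)\le-G^{-1}(1)$ by \eqref{eqn:upper}.

Along a trajectory $\gamma$ from $x$, write $y_2=\gamma_2/\ep$ and
\[
\Lambda:=2+|k|-\dot\gamma_1=(1-a_1)+2\sin^22\pi y_2+(|k|-k\cos2\pi y_2).
\]
The three terms are nonnegative. Since $1-a_1\ge a_2^2/2$, we also have $\Lambda\ge\frac\ep\pi\left|\frac d{ds}\cos2\pi y_2\right|$.

Suppose that $\int\Lambda\le h^2/10$ over a time interval of length $10h$. Then $\sin^22\pi y_2\le\frac12$ at some time, and $\cos2\pi y_2$ varies by at most $\pi/10$. So $\cos2\pi y_2$ keeps its sign. Meanwhile $\gamma_1$ advances by more than $4\pi h$, at speed at most $3$. It therefore crosses a half period on which $k$ has the opposite sign. This contributes at least $2h^2/3$ to $\int\Lambda$, a contradiction.

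It follows that $1-G(\gamma_1(1))\ge\frac13\int_0^1\Lambda\ge ch$. Since $0<G'\le\frac12$, we get $u^\ep(x,1)\ge-G^{-1}(1)+2ch$.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{lem:frozen}. The cutting argument follows \cite{Burago,TY}, with controllability used to reconnect the pieces. We use the following theorem of Stromquist and Woodall \cite{SW}: given $m$ nonatomic probability measures on an interval and $\lambda\in[0,1]$, there is a union of at most $m$ subintervals to which each measure assigns mass $\lambda$.

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
Put $\Psi(y,s)=P_s^x\varphi(y)$. Then $\Psi$ is $M(1+R)$-Lipschitz in $s$. By periodicity, $\Psi(y+k,s)\le\Psi(y,s)+R|k|$ for $k\in\Z^n$. Steer $y$ to $y'+k$ in time $\tau\le K|y-y'|^\alpha$. Since $|k|\le M\tau+|y-y'|$, we obtain
\[
\Psi(y,s)\le\Psi(y,s+\tau)+C\tau\le\Psi(y'+k,s)+C\tau\le\Psi(y',s)+C|y-y'|^\alpha.
\]
This proves \eqref{eqn:holder}.

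In particular, the periodic function $w(x,p;\cdot,s)$ has oscillation at most $C$. Its maximum is subadditive in $s$, and its minimum is superadditive. By Fekete's lemma, there is a number $\Hb(x,p)$ with $\min_yw\le-s\Hb(x,p)\le\max_yw$ for all $s$. This proves $(\mathrm C_1)$.

Let $Z$ be the set of pairs (displacement, cost) of frozen trajectories of duration $s$ starting at $y$. By $(\mathrm C_1)$, it satisfies \eqref{eqn:support} with $h=s$ and $e=K_R$. In view of Lemma \ref{lem:key}(a) and (b), estimate \eqref{eqn:frozen} follows once we show that every point of $\conv Z$ is within distance $C$ of $Z$.

Write such a point as $\sum_{i=1}^{n+2}\lambda_i(z_i,c_i)$, where $(z_i,c_i)$ comes from a trajectory $\eta^i$. For each $i$, apply the theorem of \cite{SW} with $\lambda=\lambda_i$ to the normalized measures on $[0,s]$ with densities
\[
1,\qquad2M+\dot\eta^i_1,\ \dots,\ 2M+\dot\eta^i_n,\qquad2M+\ell(x,\eta^i,a^i).
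\]
We obtain at most $n+2$ pieces of $\eta^i$ with total duration $\lambda_is$, total displacement $\lambda_iz_i$ and total cost $\lambda_ic_i$.

Starting from $y$, run all these pieces one after another, steering before each piece to an integer translate of its initial point. There are at most $(n+2)^2$ connections, and each takes bounded time. The resulting trajectory has duration between $s$ and $s+C$. Stopping it at time $s$ gives the required point of $Z$.
\end{proof}

\end{document}
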